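# The reliability function of channel resolvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Verdú asked how well $M$ input words can imitate the channel output of an arbitrary input distribution. We determine the exact exponent of the optimal total variation error, for every discrete memoryless channel and at every rate. The formula is single-letter. Random coding is optimal up to a critical rate. Above that rate the exponent is governed by singular values of the channel matrix and is attained by deterministic rounding. The same theorem holds for classical-quantum channels. We also close the factor-of-two gap in Hayashi's bounds on the $\delta$-resolvability of general channels.

## 1. The problem and previous results

Logarithms are natural, and $|\cdot|$ applied to a vector is the Euclidean norm. A channel $T$ assigns a probability vector $T_x=T(\cdot|x)\in\mathbb R^d$ to each letter $x$ of a finite alphabet. For a real vector $a$, write $T_a=\sum_x a(x)T_x$. The resolvability error [1, 2] is

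$$
\varepsilon(M,T)=\max_P\ \min_{m\le M}\ \min_{x_1,\dots,x_m}\ \frac12\Big\|T_P-\frac1m\sum_{i=1}^mT_{x_i}\Big\|_1 .
$$

For a memoryless channel $T=W^n$, the maximum is over all distributions on $\mathcal X^n$. Han and Verdú [1] showed that the threshold rate for vanishing error is the capacity $C$. The classical-quantum version is in [11]. Beyond this threshold result, the following was known.

**Random codes.** Hayashi [2] and Oohama [3] gave exponential upper bounds on the error. Yagli and Cuff [4] found the exact exponent of i.i.d. random codebooks. Its worst-input form is

$$
E_{\rm r}(R)=\max_{0\le s\le 1/2}s\,(R-C_{1/(1-s)}),
$$

where $C_\alpha$ is the Rényi capacity. Cheng and Gao [5] proved the quantum random-coding bound, and Cheng, Gao, Li and Qiu [6] recently showed that it is exact for the ensemble. The converses in [4, 6] do not apply to optimal codes.

**Optimal codes.** For product targets, He, Pradhan and Winter [7] showed that random codes can be suboptimal, and they found exact exponents for noiseless channels. For noisy channels they gave upper and lower bounds. To my knowledge, the exponent of $\varepsilon(e^{nR},W^n)$ above capacity was unknown even for the binary symmetric channel.

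**Constant error.** Yagi [8] expressed the $\delta$-resolvability $S(\delta|\mathbf X,\mathbf W)$ of a general source and channel as an infimum over auxiliary input processes. For the worst input, the bounds in terms of the channel's information spectrum are Hayashi's [2], restated in [8, Theorem 2]:

$$
\sup_{\mathbf X}\overline I_{2\delta}(\mathbf X;\mathbf Y)\le \sup_{\mathbf X}S(\delta|\mathbf X,\mathbf W)\le\sup_{\mathbf X}\overline I_{\delta}(\mathbf X;\mathbf Y). \tag{1}
$$

Watanabe [10] removed a similar factor of two for identification. Watanabe and Hayashi [9] found the worst-input second-order rate under uniqueness and support conditions on the capacity-achieving input, and left the general case open.

## 2. Results

Let $W:\mathcal X\to\mathcal Y$ be a channel whose rows are not all equal, and put $R_\infty=\log\operatorname{rank}W$. For an input distribution $P$ and a full-support output distribution $Q$, define the matrix

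$$
A_{P,Q}(x,y)=\sqrt{P(x)}\;W(y|x)\big/\sqrt{Q(y)} .
$$

For a matrix $A$ with singular values $\sigma_j$, let $N_s(A)=(\sum_j\sigma_j^{1/s})^s$. Define

$$
\Lambda(s)=
\begin{cases}
\displaystyle\log\max_P\sum_y\Big(\sum_xP(x)W(y|x)^{1/(1-s)}\Big)^{1-s}, & 0\le s\le \tfrac12,\\[3mm]
\displaystyle\log\max_P\inf_Q N_s(A_{P,Q}), & s>\tfrac12 .
\end{cases}
$$

The first line equals $sC_{1/(1-s)}$.

We also treat two related quantities.

- $\varepsilon_{\rm w}(M,T)$ is defined like $\varepsilon(M,T)$, except that the $M$ words may have arbitrary probabilities.
- $\rho(L,T)$ is the infimum of the radii $\delta$ for which the set of all outputs $\{T_P\}$ can be covered by at most $e^L$ total variation balls of radius $\delta$. The centres may be arbitrary vectors.

**Theorem 1.** *Let $\frac1n\log M_n\to R>0$.*

*(a) At every rate,*
$$
\lim_{n\to\infty}-\frac1n\log\varepsilon(M_n,W^n)=E(R):=\sup_{0\le s\le1}\,[sR-\Lambda(s)].
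$$
*This exponent is achieved by codes with exactly $M_n$ words.*

*(b) If $R<R_\infty$, then*
$$
\lim_{n\to\infty}-\frac1n\log\varepsilon_{\rm w}(M_n,W^n)=\lim_{n\to\infty}-\frac1n\log\rho(M_n,W^n)=\sup_{s\ge0}\,[sR-\Lambda(s)].
$$

For $R>R_\infty$, Carathéodory's theorem gives $\varepsilon_{\rm w}=0$ for large $n$. The proof also shows that $\Lambda$ is convex. Hence $E(R)=E_{\rm r}(R)$ exactly when $R$ is at most the right derivative of $\Lambda$ at $1/2$.

**Example.** Take the binary symmetric channel with crossover probability $0<p<1/2$, and put $\lambda=1-2p$. By symmetry and the convexity properties proved in Lemma 4, uniform $P,Q$ are optimal. Thus $\Lambda(s)=s\log(1+\lambda^{1/s})$ for $s\ge1/2$. Let $h$ be the binary entropy, with $h^{-1}$ taking values in $[0,1/2]$, and set

$$
R_1=\log2-h\Big(\frac{p^2}{p^2+(1-p)^2}\Big),\qquad R_2=h\Big(\frac{\lambda^2}{1+\lambda^2}\Big),\qquad R_3=h\Big(\frac{\lambda}{1+\lambda}\Big).
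$$

Then

$$
E(R)=\begin{cases}
D\big(h^{-1}(\log2-R)\,\|\,p\big), & C\le R\le R_1,\\
\frac12\big(R-\log(1+\lambda^2)\big), & R_1\le R\le R_2,\\
h^{-1}(R)\log(1/\lambda), & R_2\le R\le R_3,\\
R-\log(1+\lambda), & R\ge R_3 .
\end{cases}
$$

**Theorem 2.** *Theorem 1 holds in trace distance for every classical-quantum channel $x\mapsto W_x$ with finite input alphabet and finite-dimensional output states that are not all equal. Here $\operatorname{rank}W=\dim\operatorname{span}\{W_x\}$, and $Q$ ranges over positive definite states. For $s\le1/2$,*
$$
\Lambda(s)=\log\inf_Q\max_x\big\|Q^{-s/2}W_xQ^{-s/2}\big\|_{1/(1-s)} , \tag{2}
$$
*where the norm is a Schatten norm. For $s>1/2$, $\Lambda(s)$ is defined as before, with the rows of $A_{P,Q}$ being $\sqrt{P(x)}\,Q^{-1/4}W_xQ^{-1/4}$, viewed as vectors with the Hilbert–Schmidt inner product.*

For the last result, recall the definitions in [8]. The quantity $S(\delta|\mathbf X,\mathbf W)$ is the infimum of $\limsup\frac1n\log M_n$ over codes that approximate the output of $\mathbf X$ with limit superior of the error at most $\delta$. Also,

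$$
\overline I_\delta(\mathbf X;\mathbf Y)=\inf\Big\{r:\limsup_n\Pr\Big[\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}>r\Big]\le\delta\Big\}.
$$

The optimistic versions $S^*$ and $\overline I{}^*_\delta$ use the limit inferior of the error and of the probability, respectively.

**Theorem 3.** *(a) For every general channel with finite input alphabet and every $\delta\in[0,1)$,*
$$
\sup_{\mathbf X}S(\delta|\mathbf X,\mathbf W)=\sup_{\mathbf X}\overline I_\delta(\mathbf X;\mathbf Y),\qquad
\sup_{\mathbf X}S^*(\delta|\mathbf X,\mathbf W)=\sup_{\mathbf X}\overline I{}^*_\delta(\mathbf X;\mathbf Y).
$$

*(b) For a discrete memoryless channel, let $V_-$ and $V_+$ be the smallest and largest variances of the information density over capacity-achieving inputs. Suppose $V_->0$, and let $\Psi$ be the standard Gaussian upper tail. Then for every real $b$,*
$$
\lim_{n\to\infty}\varepsilon\big(\lceil e^{nC+b\sqrt n}\rceil,W^n\big)=\max_{V\in\{V_-,V_+\}}\Psi(b/\sqrt V).
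$$

These theorems concern the worst input, as in Han and Verdú's definition of the resolvability of a channel. The achievability bounds hold for every target. I do not determine the optimal exponent for a prescribed i.i.d. target, which can be larger.

**Method and credit.** The high-rate codes combine Beck–Fiala rounding [12] with cancellation of leading singular directions, as in Larsen [13]. The converse rests on a determinant quantity that is supermultiplicative under products of channels. It is inspired by the determinant and volume bounds of discrepancy theory [14, 15], and it uses the code-counting idea of [1]. Large determinants come from two sources: the above-capacity codes of Dueck and Körner [17], and a change of density in the spirit of Lewis [16].

## 3. Achievability

### 3.1 Slopes $0<s\le1/2$

This part is standard. Put $\alpha=1/(1-s)\in(1,2]$. For i.i.d. nonnegative variables $\zeta_i$, symmetrization gives

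$$
\mathbb E\Big|\sum_{i=1}^M(\zeta_i-\mathbb E\zeta_i)\Big|\le2\,\mathbb E\Big(\sum_i\zeta_i^2\Big)^{1/2}\le2(M\,\mathbb E\zeta_1^\alpha)^{1/\alpha}.
$$

Apply this at each output letter. Then $M$ words drawn independently from $P$ have expected error at most $M^{-s}Z_T(P)$, where $Z_T(P)=\sum_y(\sum_xP(x)T(y|x)^\alpha)^{1/\alpha}$. By Hölder's inequality,

$$
Z_T(P)^\alpha=\inf_Q\sum_xP(x)\sum_yT(y|x)^\alpha Q(y)^{1-\alpha}.
$$

The minimax theorem therefore gives $e^{\alpha\Lambda(s)}=\inf_Q\max_x\sum_yW(y|x)^\alpha Q(y)^{1-\alpha}$. Using product distributions $Q^n$ for $T=W^n$, we obtain

$$
\varepsilon(M,W^n)\le M^{-s}e^{n\Lambda(s)}. \tag{3}
$$

### 3.2 Slopes $s>1/2$

**Lemma 4.** *For $s>1/2$ and $\eta>0$ there is a full-support $Q$ such that, for every $n$ and every distribution $P$ on $\mathcal X^n$, the matrix $A_{P,Q^n}$ of $W^n$ satisfies $N_s(A_{P,Q^n})\le e^{n(\Lambda(s)+\eta)}$.*

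*Proof.* Put $q=1/(2s)\in(0,1)$, $w_x=W_x/\sqrt Q$ and $S_P=\sum_xP(x)w_xw_x^{\mathsf T}$. Then

$$
\Phi(P,Q):=N_s(A_{P,Q})^{1/s}=\operatorname{Tr}S_P^q
$$

is continuous, and it is concave in $P$.

It is also convex in $Q$. To see this, let $B(x,y)=\sqrt{P(x)}W(y|x)$ and $\Gamma_Q=\operatorname{diag}Q$. On the range of $B$, the operator $G_Q=B\Gamma_Q^{-1}B^{\mathsf T}$ is positive definite, $\Phi=\operatorname{Tr}G_Q^q$, and

$$
\langle z,G_Q^{-1}z\rangle=\min\{\langle w,\Gamma_Qw\rangle:Bw=z\}. \tag{4}
$$

So $G_Q^{-1}$ is a matrix-concave function of $Q$. The map $X\mapsto\operatorname{Tr}X^{-q}$ is convex and decreasing, which proves the convexity.

By Sion's minimax theorem, we can fix $Q$ with $\max_P\Phi(P,Q)\le e^{(\Lambda(s)+\eta)/s}$. Let $S=S_P$ for a maximizing $P$. The rest is the usual additivity argument (compare [18]).

Every $w_x$ lies in the range of $S$. Otherwise $(1-t)S+tw_xw_x^{\mathsf T}$ would have an additional eigenvalue at least $ct$, for some $c>0$ and all small $t$. The value of $\Phi$ there would be at least $(1-t)^q\operatorname{Tr}S^q+(ct)^q>\operatorname{Tr}S^q$, contradicting maximality.

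We may therefore differentiate on the range of $S$. Optimality gives $\langle w_x,S^{q-1}w_x\rangle\le\operatorname{Tr}S^q$ for all $x$. For any $P$ on $\mathcal X^n$, the tangent inequality for the concave function $\operatorname{Tr}(\cdot)^q$ at $S^{\otimes n}$ now yields

$$
\operatorname{Tr}S_P^q\le(1-q)(\operatorname{Tr}S^q)^n+q\operatorname{Tr}\big[(S^{\otimes n})^{q-1}S_P\big]\le(\operatorname{Tr}S^q)^n. \qquad\square
$$

**Lemma 5 (rounding).** *Let $s>0$ and let $(w_x)$ be finitely many Euclidean vectors. Write $w_a=\sum_xa(x)w_x$. Suppose that for every distribution $P$, the matrix with rows $\sqrt{P(x)}w_x$ has $N_s\le K$. Then for every $P$ and $M\ge1$:*

1. *Some distribution $P'$ with at most $M$ atoms satisfies $|w_P-w_{P'}|\le c_sKM^{-s}$, where $c_s$ depends only on $s$.*
2. *If $s\le1$, some distribution $P''$ with all values in $\frac1M\mathbb Z$ satisfies $|w_P-w_{P''}|\le(c_s+3\log_2M)KM^{-s}$.*

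*Proof.* We first describe one move. Let $U$ be a set of indices, let $z\in[0,b]^U$, and let $1\le j\le|U|$. Taking $P$ uniform on $U$ shows that the $j$-th singular value of the map $a\mapsto w_a$ on $\mathbb R^U$ is at most $K\sqrt{|U|}\,j^{-s}$.

Consider the points $z'\in[0,b]^U$ that have the same sum as $z$ and for which $z'-z$ is orthogonal to the first $j-1$ right singular vectors. This is a nonempty section of the cube by $j$ linear equations. A vertex $z'$ of it has at most $j$ coordinates in $(0,b)$. Since $|z-z'|\le b\sqrt{|U|}$,

$$
|w_z-w_{z'}|\le Kb\,|U|\,j^{-s}. \tag{5}
$$

*Part 1.* Suppose the current distribution has $m>M$ atoms. Take $b=4/m$ and $j=\lceil m/4\rceil$, and let $U$ be the set of atoms of mass at most $b$. Then $|U|\ge3m/4$, so $j\le |U|$.

After the move, at most $\lfloor m/4\rfloor$ atoms have mass at least $b$, because the total mass is one. So at most $\lfloor m/4\rfloor+\lceil m/4\rceil\le3m/4$ atoms remain. By (5), the move costs at most $4^{1+s}Km^{-s}$. Repeat until at most $M$ atoms remain. The costs are dominated by a geometric series, which gives $c_s=4^{1+s}/(1-(3/4)^s)$.

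*Part 2.* Let $z$ consist of the nonzero fractional parts of $MP'$. Their number $m$ is at most $M$. Their sum is an integer, so $m\ne1$. If $m\ge2$, apply the move with $b=1$ and $j=\lfloor m/2\rfloor\ge m/3$. This at least halves the number of fractional coordinates and costs at most $3Km^{1-s}\le3KM^{1-s}$. After at most $\log_2M$ moves, all coordinates are nonnegative integers with sum $M$. Divide by $M$. $\square$

Apply Lemma 5 with $w_x=W^n_x/\sqrt{Q^n}$ and $K=e^{n(\Lambda(s)+\eta)}$. By Cauchy–Schwarz, $\|W^n_a\|_1\le|w_a|$. Together with (3), and since $\Lambda(0)=0$, this proves

$$
\liminf_n-\tfrac1n\log\varepsilon(M_n,W^n)\ge E(R),\qquad
\liminf_n-\tfrac1n\log\varepsilon_{\rm w}(M_n,W^n)\ge\sup_{s\ge0}[sR-\Lambda(s)]. \tag{6}
$$

## 4. A determinant bound

Call real functions $f_1,\dots,f_k$ on the output alphabet *admissible* if $\sum_jf_j^2\le1$ pointwise. Define

$$
\tau_k(T)=\max\Big|\det\big(\langle f_j,T_{x_i}\rangle\big)_{i,j\le k}\Big|^{1/k},
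$$

where the maximum is over admissible families and inputs $x_1,\dots,x_k$.

We have $\tau_1=1$, and $\tau_k\le1$ by Hadamard's inequality. Moreover, $\tau_k>0$ exactly when $k\le\operatorname{rank}T$. Tensor products of admissible families are admissible, so the formula for the determinant of a Kronecker product gives

$$
\tau_{kk'}(T\otimes T')\ge\tau_k(T)\,\tau_{k'}(T'). \tag{7}
$$

**Lemma 6.** *Let $T$ have $d$ outputs and put $\omega=\sqrt{2\log(2d)}$. For $k\ge2$,*
$$
\rho(k,T)\ge\Big(\frac{\tau_k(T)}{64\,\omega}\Big)^{k/(k-1)}.
$$

*Proof.* Take optimal $f_j$ and $x_i$, and put $Fz=(\langle f_j,z\rangle)_{j\le k}$. Let $\mathcal K\subset\mathbb R^k$ be the image under $F$ of the unit ball of $\|\cdot\|_1$. Its support function at $g$ is $\|\sum_jg_jf_j\|_\infty$. For a standard Gaussian vector $g$, admissibility gives

$$
\mathbb E\Big\|\sum_jg_jf_j\Big\|_\infty\le\omega. \tag{8}
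$$

Let $B_2^k$ be the Euclidean unit ball. Urysohn's inequality gives $(\operatorname{vol}\mathcal K/\operatorname{vol}B_2^k)^{1/k}\le\omega/\mathbb E|g|$. Since $(\operatorname{vol}B_2^k)^{1/k}\le\sqrt{2\pi e/k}$ and $\mathbb E|g|\ge\sqrt{2k/\pi}$, we get

$$
(\operatorname{vol}\mathcal K)^{1/k}\le\pi\sqrt e\,\omega/k .
$$

The simplex with vertices $0,FT_{x_1},\dots,FT_{x_k}$ has volume $\tau_k^k/k!\ge(\tau_k/k)^k$. Each of its points has the form $tFT_P$ with $t\in[0,1]$.

Suppose that at most $e^k$ balls of radius $\delta\le1$ cover $\{T_P\}$. Rounding $t$ down to a multiple of $\delta$ shows that the simplex is covered by at most $2e^k/\delta$ translates of $3\delta\mathcal K$. Since $3\pi\sqrt e<16$, comparing volumes gives

$$
\tau_k^k\le\frac{2e^k}{\delta}(16\,\omega\delta)^k\le(64\,\omega)^k\delta^{k-1}. \qquad\square
$$

The next lemma lets us use signed combinations of inputs.

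**Lemma 7.** *Let $P$ be an input distribution, let $u_1,\dots,u_k$ be orthonormal vectors indexed by the inputs, and let $(f_j)$ be admissible. Then*
$$
\tau_k(T)\ge\frac{\sqrt k}{e}\,\Big|\det\big(\langle f_j,T_{\sqrt P\,u_i}\rangle\big)\Big|^{1/k}.
$$

*Proof.* Put $a(x)=\sqrt{P(x)}\,(u_i(x))_{i\le k}$. By Cauchy–Schwarz, $\sum_x|a(x)|\le\sqrt k$. By the Cauchy–Binet formula and Hadamard's inequality, the determinant has absolute value at most

$$
\tau_k^k\sum_{|U|=k}\prod_{x\in U}|a(x)|\le\tau_k^k\,\frac{k^{k/2}}{k!}\le\Big(\frac{e\,\tau_k}{\sqrt k}\Big)^k. \qquad\square
$$

## 5. Large determinants exist

**Proposition 8.** *For every $s\ge0$,*
$$
\sup_{n,k}\frac1n\log\big(k^s\tau_k(W^n)\big)\ge\Lambda(s).
$$

The case $s=0$ follows from $\tau_1=1$.

### 5.1 Proof for $0<s\le1/2$

Consider a transmission code for $T$ with words $x_1,\dots,x_m$, disjoint decoding sets $\mathcal D_l$, and average success probability $p_{\rm c}$. We claim that

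$$
\max_kk^s\tau_k(T)\ge\frac{m^sp_{\rm c}}{e(1+\log m)}. \tag{9}
$$

The matrix $(T_{x_i}(\mathcal D_l))_{i,l}$ has trace $mp_{\rm c}$. Write its singular value decomposition as $\sum_jb_ju_jv_j^{\mathsf T}$ with $b_1\ge b_2\ge\cdots$. Since $\sum_jb_j\ge mp_{\rm c}$, some $k\le m$ satisfies $kb_k\ge mp_{\rm c}/(1+\log m)$.

The functions $f_j=\sum_lv_j(l)\mathbf 1_{\mathcal D_l}$, for $j\le k$, are admissible. Apply Lemma 7 to the channel $i\mapsto T_{x_i}$ with uniform input. The matrix in that lemma is $\operatorname{diag}(b_1,\dots,b_k)/\sqrt m$, so

$$
\tau_k(T)\ge\sqrt{m/k}\;\frac{p_{\rm c}}{e(1+\log m)}.
$$

Since $k\le m$ and $s\le1/2$, (9) follows.

We now construct the codes, following [17]. Let $P$ attain $\Lambda(s)$. Put $\alpha=1/(1-s)$ and $g(y)=\sum_xP(x)W(y|x)^\alpha$. On the outputs with $g(y)>0$, define the joint distribution

$$
J(x,y)=e^{-\Lambda(s)}P(x)W(y|x)^\alpha g(y)^{-s}.
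$$

Let $V=J_{Y|X}$, let $I$ be the mutual information of $J$, and let $\Delta=\mathbb E_J\log(V/W)$. Substituting $J_Y=e^{-\Lambda(s)}g^{1-s}$ into the definition of $J$, taking logarithms and averaging gives

$$
sI-\Delta=\Lambda(s)+(1-s)D(J_X\|P)\ge\Lambda(s).
$$

Draw $m=\lceil e^{n(I-\eta)}\rceil$ words from $J_X^n$, and decode optimally for $V^n$. Over the channel $V^n$, with probability tending to one, decoding is correct and

$$
W^n(Y^n|X^n)\ge e^{-n(\Delta+\eta)}V^n(Y^n|X^n).
$$

Hence for large $n$, some code has $p_{\rm c}\ge\frac12e^{-n(\Delta+\eta)}$ over $W^n$. Insert this in (9), let $n\to\infty$, and then let $\eta\to0$. $\square$

### 5.2 Proof for $s>1/2$

Let $P$ attain $\Lambda(s)$. Restrict the inputs to the support of $P$ and the outputs to the support of $W_P$. This does not increase any $\tau_k(W^n)$ and does not decrease $\inf_Q\Phi(P,Q)$. Now $\Phi(P,Q)\to\infty$ as $Q$ approaches the boundary of the simplex, so there is a minimizer $Q$ of full support. Write

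$$
A_{P,Q}=\sum_j\sigma_ju_jv_j^{\mathsf T}\quad(\sigma_j>0),\qquad Z=\sum_j\sigma_j^{1/s},\qquad\pi_j=\sigma_j^{1/s}/Z.
$$

Then $Z^s\ge e^{\Lambda(s)}$ and $W_{\sqrt P\,u_j}=\sigma_j\sqrt Q\,v_j$.

Differentiating $\Phi=\operatorname{Tr}G_Q^q$ gives

$$
\frac{\partial\Phi}{\partial Q(y)}=-\frac{qZ}{Q(y)}\sum_j\pi_jv_j(y)^2.
$$

At the minimizer this does not depend on $y$. Both $Q$ and $\sum_j\pi_jv_j^2$ have total mass one, so

$$
\sum_j\pi_jv_j^2=Q. \tag{10}
$$

This identity is what makes rescaled singular vectors admissible.

For $\mathbf j=(j_1,\dots,j_n)$, let $\pi_{\mathbf j},\sigma_{\mathbf j}$ be the corresponding products and $u_{\mathbf j},v_{\mathbf j}$ the tensor products. Let $H$ be the entropy of $\pi$, and put

$$
\theta=e^{-n(H+\eta)},\qquad\mathcal J=\{\mathbf j:\theta\le\pi_{\mathbf j}\le e^{2n\eta}\theta\}.
$$

The complement of $\mathcal J$ has exponentially small probability under $\pi^n$. So $k=|\mathcal J|$ satisfies $k\theta\ge\frac12e^{-2n\eta}$ for large $n$.

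By the tensor power of (10), the functions $f_{\mathbf j}=\sqrt\theta\,v_{\mathbf j}/\sqrt{Q^n}$, for $\mathbf j\in\mathcal J$, are admissible. Apply Lemma 7 with $P^n$ and $(u_{\mathbf j})_{\mathbf j\in\mathcal J}$. The matrix there is diagonal, with entries $\sqrt\theta\,\sigma_{\mathbf j}\ge\sqrt\theta\,(Z^n\theta)^s$. Therefore

$$
k^s\tau_k(W^n)\ge e^{-1}(k\theta)^{s+1/2}Z^{ns}.
$$

Let $n\to\infty$ and then $\eta\to0$. $\square$

## 6. Proof of Theorem 1

### 6.1 From slopes to rates

Let $\mathcal G$ be the closure of the set of pairs $(r,t)\in\mathbb R^2$ such that, for some $n$ and $k$,

$$
r\le\tfrac1n\log k\qquad\text{and}\qquad t\ge-\tfrac1n\log\tau_k(W^n).
$$

Given choices $(n,k)$ and $(n',k')$, take $n'$ copies of the first and $n$ copies of the second. By (7), this shows that $\mathcal G$ is closed under midpoints. Hence it is convex.

Thus $\varphi(r)=\inf\{t:(r,t)\in\mathcal G\}$ is closed, convex and nondecreasing. It vanishes for $r\le0$ and is finite exactly for $r\le R_\infty$. Its conjugate $\varphi^*(s)=\sup_r[sr-\varphi(r)]$ is infinite for $s<0$. By Proposition 8, $\varphi^*(s)\ge\Lambda(s)$ for $s\ge0$. Fenchel duality gives

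$$
\varphi(r)\le\sup_{s\ge0}[sr-\Lambda(s)]. \tag{11}
$$

Suppose that $\frac1n\log L_n\to r\in(0,R_\infty)$. Since $\varphi$ is continuous at $r$, for each $\eta>0$ there are $l,k$ with

$$
\tfrac1l\log k>r\qquad\text{and}\qquad\tau_k(W^l)\ge e^{-l(\varphi(r)+\eta)}.
$$

Put $k_n=k^{\lfloor n/l\rfloor}$. Then $k_n\ge L_n$ for large $n$, and $\tau_{k_n}(W^n)\ge e^{-n(\varphi(r)+\eta)}$ by (7). Lemma 6 applies with $\omega=O(\sqrt n)$. Letting $\eta\to0$, we get

$$
\limsup_n-\tfrac1n\log\rho(L_n,W^n)\le\varphi(r). \tag{12}
$$

### 6.2 Part (b)

Round the weights of a weighted code down to multiples of $e^{-n^2}/M$. There are at most $(|\mathcal X|^n(Me^{n^2}+1))^M$ possible results. Hence

$$
\rho\Big(M\log\big(|\mathcal X|^n(Me^{n^2}+1)\big),\,W^n\Big)\le\varepsilon_{\rm w}(M,W^n)+e^{-n^2}. \tag{13}
$$

For $M\le M_n$, the first argument of $\rho$ is $O(n^2M)$.

The converse for $\rho$ is (11) together with (12). Taking $M=M_n$ in (13) transfers it to $\varepsilon_{\rm w}$. Achievability for $\varepsilon_{\rm w}$ is (6), and taking $M=\lfloor M_n/n^3\rfloor$ in (13) transfers it to $\rho$. This proves (b).

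It also shows that (11) is an equality on $(0,R_\infty)$. Hence $\Lambda=\varphi^*$ on $[0,\infty)$, and $\Lambda$ is convex.

### 6.3 Part (a)

We place a hard target inside a small fraction of the total probability. A uniform code can then devote only a comparable fraction of its words to that target.

Delete repeated rows of $W$, which changes neither $\varepsilon$ nor $\rho$. Choose a letter $a$ such that $W_a$ is a vertex of the convex hull of the rows. There is a function $\xi$ on the outputs with

$$
\langle\xi,W_a\rangle=0\qquad\text{and}\qquad\langle\xi,W_x\rangle\ge1\quad(x\ne a).
$$

Put $c=\|\xi\|_\infty$, $T=W^n$, $\mathbf a=(a,\dots,a)$ and $\Xi(y^n)=\sum_i\xi(y_i)$. We claim that for $0<t\le1$,

$$
\varepsilon(M,T)\ge t\,\rho\big(\log M+3cn^2tM\log|\mathcal X|,\ T\big). \tag{14}
$$

Write $\varepsilon=\varepsilon(M,T)$. Since $\rho\le1$, we may assume $\varepsilon\le t$. For any $P$, some code with at most $M$ words approximates $(1-t)T_{\mathbf a}+tT_P$ within $\varepsilon$. Its empirical distribution $P'$ satisfies

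$$
1-P'(\mathbf a)\le\langle\Xi,T_{P'}\rangle\le cnt+2cn\varepsilon\le3cnt.
$$

So at most $3cntM$ of its words differ from $\mathbf a$. The number of such distributions $P'$ is at most $M|\mathcal X|^{3cn^2tM}$. Finally, $T_P$ lies within $\varepsilon/t$ of the centre $(T_{P'}-(1-t)T_{\mathbf a})/t$. This proves (14).

Take $t=e^{-n(R-r)}$ with $0<r<\min(R,R_\infty)$. By (12) and (14),

$$
\limsup_n-\tfrac1n\log\varepsilon(M_n,W^n)\le\inf_{0<r<\min(R,R_\infty)}[\varphi(r)+R-r].
$$

By the properties of $\varphi$ listed in Section 6.1, the right side equals

$$
\psi(R):=\inf_{r\in\mathbb R}\,[\varphi(r)+\max(R-r,0)].
$$

This infimal convolution is finite and convex on $\mathbb R$. Its conjugate equals $\varphi^*$ on $[0,1]$ and is infinite elsewhere. Hence

$$
\psi(R)=\sup_{0\le s\le1}[sR-\varphi^*(s)]\le E(R).
$$

Together with (6), this proves (a). $\square$

## 7. Proof of Theorem 2

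Replace $\mathbb R^d$ by the real Hilbert space of Hermitian $d\times d$ matrices, with $\langle f,z\rangle=\operatorname{Tr}fz$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ become the trace and operator norms. Admissibility means $\sum_jf_j^2\le\mathbb 1$.

Inequality (8) is now the standard bound for matrix Gaussian series [20, Theorem 4.1.1]. With this, Lemma 5 and Sections 4 and 6 hold unchanged, where $\Xi$ is the sum of the copies of $\xi$ acting on the $n$ factors. It remains to prove achievability and Proposition 8.

### 7.1 Slopes $s\le1/2$

Let $\Lambda_0(s)$ be the right side of (2) for $0<s<1$. It is $s$ times the sandwiched Rényi capacity of order $1/(1-s)$ [21]. We use three published facts.

- For $0<s<1/2$, a random codebook of size $M$ drawn from $P$ has expected trace distance at most $M^{-s}e^{sI^*}$. Here $I^*$ is the sandwiched Rényi information of $P$ of order $1/(1-s)$ [5, Theorem 1].
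- For transmission codes of rate $r\ge0$, the optimal exponent of the success probability is $\sup_{0<u<1}[ur-\Lambda_0(u)]$ [21].
- The function $\Lambda_0$ is convex on $(0,1)$ [22].

Product reference states give $sI^*\le n\Lambda_0(s)$ for every input distribution of $W^n$. So the first fact gives (3) for $s<1/2$, and the case $s=1/2$ follows by continuity.

Inequality (9) holds for a decoding measurement $(\mathcal D_l)$. Indeed, Kadison's inequality gives $(\sum_lv_j(l)\mathcal D_l)^2\le\sum_lv_j(l)^2\mathcal D_l$, so the family used there is still admissible.

Let $r\ge0$ be a subgradient of $\Lambda_0$ at $s$. By the second and third facts, the optimal success exponent at rate $r$ is $sr-\Lambda_0(s)$. Inserting such codes in (9) proves Proposition 8 for this $s$.

### 7.2 Achievability for $s>1/2$

Put $w_x=Q^{-1/4}W_xQ^{-1/4}$ and $\Gamma_Q(w)=Q^{1/2}wQ^{1/2}$. Hölder's inequality gives $\|W_a\|_1\le|w_a|$, and likewise for $W^n$. By Lieb's concavity theorem [19], $\langle w,\Gamma_Qw\rangle=\operatorname{Tr}wQ^{1/2}wQ^{1/2}$ is concave in $Q$. So (4) again shows that $\Phi$ is convex in $Q$. The rest of Section 3.2 is unchanged.

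### 7.3 Proposition 8 for $s>1/2$

Restrict to the supports of $P$ and $W_P$, as in Section 5.2. The largest singular value of $A_{P,Q}$ satisfies

$$
\sigma_1^2\ge|Q^{-1/4}W_PQ^{-1/4}|^2\ge\lambda_{\min}(W_P)^2\operatorname{Tr}Q^{-1}.
$$

So a positive definite minimizer $Q$ exists. Define $\sigma_j,u_j,v_j,Z,\pi,\theta,\mathcal J$ as before. The $v_j$ are now orthonormal Hermitian matrices, and $W_{\sqrt P\,u_j}=\sigma_jQ^{1/4}v_jQ^{1/4}$.

Put $\Omega=Q^{1/2}$. Using $\mathrm d(\Omega^{-1})=-\Omega^{-1}(\mathrm d\Omega)\Omega^{-1}$, we find

$$
\mathrm d\Phi=-2qZ\operatorname{Tr}\Big[\Omega^{-1/2}\Big(\sum_j\pi_jv_j^2\Big)\Omega^{-1/2}\,\mathrm d\Omega\Big].
$$

This vanishes whenever $\operatorname{Tr}\Omega\,\mathrm d\Omega=0$. So $\sum_j\pi_jv_j^2$ is a multiple of $Q$, and taking traces gives (10).

The $v_{\mathbf j}$ need not commute with $Q^{\otimes n}$, so we pinch them. Fix an eigenbasis of $Q$. Let $\mathcal P$ keep the matrix entry $(a^n,b^n)$ when $a^n$ and $b^n$ have the same type, and set it to zero otherwise. Then $\mathcal P$ is an orthogonal projection, its outputs commute with $Q^{\otimes n}$, and $(\mathcal Pv)^2\le\mathcal P(v^2)$. By (10), the matrices

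$$
f_{\mathbf j}=\sqrt\theta\,(Q^{\otimes n})^{-1/2}\,\mathcal Pv_{\mathbf j},\qquad\mathbf j\in\mathcal J,
$$

are admissible. They satisfy

$$
\langle f_{\mathbf l},W^n_{\sqrt{P^n}u_{\mathbf j}}\rangle=\sqrt\theta\,\sigma_{\mathbf j}G_{\mathbf j\mathbf l},\qquad G_{\mathbf j\mathbf l}:=\langle v_{\mathbf j},\mathcal Pv_{\mathbf l}\rangle. \tag{15}
$$

The $\mathcal J\times\mathcal J$ matrix $G$ satisfies $0\le G\le\mathbb 1$. We show that it has many large eigenvalues.

The function $\mu(a,b)=\sum_j\pi_j|v_j(a,b)|^2$ is a symmetric probability distribution, and

$$
\sum_{\text{all }\mathbf j}\pi_{\mathbf j}|\mathcal Pv_{\mathbf j}|^2=\mu^n\{a^n\text{ and }b^n\text{ have the same type}\}.
$$

For even $n$ there are symmetric joint types, supported inside the support of $\mu$, that converge to $\mu$. Their type classes lie in this event and have probability $e^{-o(n)}$. The indices outside $\mathcal J$ contribute an exponentially small amount to the sum. So for large even $n$,

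$$
\sum_{\mathbf j\in\mathcal J}\pi_{\mathbf j}G_{\mathbf j\mathbf j}\ge e^{-n\eta}.
$$

Put $\beta=\frac12e^{-3n\eta}$. Then $\theta\operatorname{Tr}G\ge2\beta$ and $\theta|\mathcal J|\le1$. If $k$ eigenvalues of $G$ are at least $\beta$, then $\operatorname{Tr}G\le k+\beta|\mathcal J|$. Hence $k\theta\ge\beta$.

Replace $(f_{\mathbf l})$ by the $k$ linear combinations given by the corresponding orthonormal eigenvectors. This family is admissible, because $\sum f_{\mathbf l}^2$ is invariant under orthogonal changes of basis. The matrix (15) becomes a $|\mathcal J|\times k$ matrix whose singular values are all at least $\sqrt\theta\,(Z^n\theta)^s\beta$.

Replace $(u_{\mathbf j})$ by the $k$ orthonormal combinations given by the left singular vectors of this matrix. Lemma 7 now gives

$$
k^s\tau_k(W^n)\ge e^{-1}\beta^{\,s+3/2}Z^{ns}.
$$

Let $n\to\infty$ through even values, and then let $\eta\to0$. $\square$

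## 8. Proof of Theorem 3

Let $T$ be a classical channel with finite input alphabet $\mathcal A$ and countable output alphabet. Put

$$
\kappa_T(\gamma)=\sup_P\Pr[T(Y|X)>\gamma T_P(Y)],\qquad X\sim P,\quad Y\sim T_X .
$$

**Lemma 9.** *For $M\ge1$ and $0<\eta<1$,*
$$
\kappa_T\big(3M\eta^{-4}\log(2|\mathcal A|)\big)-3\eta\ \le\ \varepsilon(M,T)\ \le\ \kappa_T(\eta^2M)+\eta/2 .
$$

*Proof.* The upper bound is Hayashi's inequality $\varepsilon(M,T)\le\kappa_T(\gamma)+\frac12\sqrt{\gamma/M}$ [2, Theorem 2].

For the lower bound, put

$$
N=\lceil M\eta^{-2}\log(2|\mathcal A|)\rceil,\qquad\gamma=3M\eta^{-4}\log(2|\mathcal A|)\ge N/\eta^2.
$$

Fix $P$ and let $p=\Pr[T(Y|X)>\gamma T_P(Y)]$. For the output $Q$ of any code with at most $M$ words, define

$$
U_x^Q=\{y:T(y|x)>(N/\eta)Q(y)\}.
$$

Then $Q(U_x^Q)\le\eta/N$, and

$$
\mathbb E\,T_X(U_X^Q)\ge p-\Pr[\gamma T_P(Y)<(N/\eta)Q(Y)]\ge p-\eta .
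$$

Draw $x_1,\dots,x_N$ independently from $P$. By Hoeffding's inequality, the bound

$$
\frac1N\sum_iT_{x_i}(U^Q_{x_i})\ge p-2\eta
$$

fails with probability at most $e^{-2N\eta^2}\le(2|\mathcal A|)^{-2M}$. There are at most $(2|\mathcal A|)^M$ codes, so some sample satisfies the bound for every $Q$ at once.

Let $P'$ be the empirical distribution of that sample. For each code output $Q$, the set $U=\bigcup_iU^Q_{x_i}$ satisfies $T_{P'}(U)-Q(U)\ge p-3\eta$. $\square$

**Part (a).** The upper bounds are Hayashi's: (1) and its optimistic version [2]. For the lower bound, fix $\mathbf X$ and $0<R<R'<\overline I_\delta(\mathbf X;\mathbf Y)$. Then $\limsup_n\kappa_{W^n}(e^{nR'})>\delta$.

Apply Lemma 9 with $\mathcal A=\mathcal X^n$, $M=\lceil e^{nR}\rceil$ and $\eta=1/n$. It gives an input process $\mathbf X'$ whose optimal error with at most $\lceil e^{nR}\rceil$ words has limit superior greater than $\delta$. Hence $S(\delta|\mathbf X',\mathbf W)\ge R$. The optimistic statement follows in the same way, with limits inferior.

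**Part (b).** Apply Lemma 9 with $\eta=1/n$. It suffices to find the limit of $\kappa_{W^n}(\gamma_n)$ when $\log\gamma_n=nC+b\sqrt n+O(\log n)$.

The central limit theorem for capacity-achieving product inputs gives the lower bound $\max_V\Psi(b/\sqrt V)$.

For the upper bound, Shannon's random-coding bound gives a transmission code with $\lfloor\gamma_n/n\rfloor$ words and success probability at least $\kappa_{W^n}(\gamma_n)-1/n$. By the second-order coding theorem [23, 24], the best success probability with $\exp(nC+b\sqrt n+o(\sqrt n))$ words tends to $\max_V\Psi(b/\sqrt V)$. $\square$

## References

1. T. S. Han and S. Verdú, Approximation theory of output statistics, *IEEE Trans. Inf. Theory* 39 (1993).
2. M. Hayashi, General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel, *IEEE Trans. Inf. Theory* 52 (2006).
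3. Y. Oohama, Converse coding theorems for identification via channels, *IEEE Trans. Inf. Theory* 59 (2013).
4. S. Yagli and P. Cuff, Exact exponent for soft covering, *IEEE Trans. Inf. Theory* 65 (2019).
5. H.-C. Cheng and L. Gao, Error exponent and strong converse for quantum soft covering, arXiv:2202.10995.
6. H.-C. Cheng, L. Gao, S.-B. Li and H. Qiu, Exponential analysis for trace-distance errors in quantum information theory, arXiv:2611.34468.
7. X. He, S. S. Pradhan and A. Winter, On the strong converse exponent and error exponent of the classical soft covering, arXiv:2409.18307.
8. H. Yagi, Channel resolvability theorems for general sources and channels, arXiv:1701.08362.
9. S. Watanabe and M. Hayashi, Strong converse and second-order asymptotics of channel resolvability, arXiv:1404.5507.
10. S. Watanabe, Minimax converse for identification via channels, arXiv:2011.14741.
11. M. Hayashi, H.-C. Cheng and L. Gao, Resolvability of classical-quantum channels, arXiv:2410.16704.
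12. J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981).
13. K. G. Larsen, Constructive discrepancy minimization with hereditary L2 guarantees, *STACS* 2019.
14. L. Lovász, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, *European J. Combin.* 7 (1986).
15. D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann, Balancing vectors in any norm, *FOCS* 2018.
16. D. R. Lewis, Finite dimensional subspaces of $L_p$, *Studia Math.* 63 (1978).
17. G. Dueck and J. Körner, Reliability function of a discrete memoryless channel at rates above capacity, *IEEE Trans. Inf. Theory* 25 (1979).
18. M. V. Burnashev and A. S. Holevo, On the reliability function for a quantum communication channel, *Probl. Inf. Transm.* 34 (1998).
19. E. H. Lieb, Convex trace functions and the Wigner–Yanase–Dyson conjecture, *Adv. Math.* 11 (1973).
20. J. A. Tropp, An introduction to matrix concentration inequalities, *Found. Trends Mach. Learn.* 8 (2015).
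21. M. Mosonyi and T. Ogawa, Strong converse exponent for classical-quantum channel coding, *Commun. Math. Phys.* 355 (2017).
22. H.-C. Cheng, L. Gao and M.-H. Hsieh, Properties of noncommutative Rényi and Augustin information, *Commun. Math. Phys.* 390 (2022).
23. M. Hayashi, Information spectrum approach to second-order coding rate in channel coding, *IEEE Trans. Inf. Theory* 55 (2009).
24. Y. Polyanskiy, H. V. Poor and S. Verdú, Channel coding rate in the finite blocklength regime, *IEEE Trans. Inf. Theory* 56 (2010).
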